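\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mall}{\mathcal{M}_{\rm all}}
\newcommand{\Msd}{\mathcal{M}_{\rm sd}}
\newcommand{\Mcube}{\mathcal{M}_{\rm cube}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Minimax Regret of Bandits with Covariates\\ for Every Degree of Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
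\maketitle

\begin{abstract}
We consider a two-armed bandit whose mean rewards depend on a $d$-dimensional covariate, under a smoothness condition of order $\beta$ and a margin condition of order $\alpha$. Under the usual strong density assumption, we determine the minimax regret up to constant factors for all $\alpha$, $\beta$ and $d$. Nothing is assumed about the regions where each arm is optimal. For $\beta>1$ and $d\ge2$, the familiar rate $n^{1-\beta(1+\alpha)/(2\beta+d)}$ is exact below an explicit critical value of $\alpha$. It gains a factor $\log n$ at that value and gives way to new exponents above it. One elimination policy, which does not use $\alpha$, attains all the polynomial rates. It is also minimax optimal when the covariate distribution is arbitrary.
\end{abstract}

\section{Introduction}

In the bandit problem of \citet{Rob52}, an operator chooses repeatedly between two arms and sees only the reward of the arm chosen. Performance over $n$ rounds is measured by the {\it regret}, the expected shortfall relative to an oracle who knows the mean rewards. When each arm yields identically distributed rewards, the best achievable regret grows like $\log n$ \citep{LaiRob85}. In clinical trials and in advertising, however, the better arm depends on the individual at hand, who is described by a {\it covariate}. Such problems were studied in parametric form by \citet{Woo79} and \citet{GolZee09}, and in nonparametric form by \citet{YanZhu02}.

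Rates for the nonparametric problem go back to \citet{RigZee10}. They take covariates with a density bounded above and below on $[0,1]^d$, mean rewards that are H\"older of order $\beta\le1$, and a margin condition of order $\alpha\le 1$. Their main theorem bounds the regret, up to logarithmic factors, by
\begin{equation}\label{classical}
n^{1-\frac{\beta(1+\alpha)}{2\beta+d}} ,
\end{equation}
and they give a lower bound of this order for $\alpha\beta<1$. \citet{PerRig13} removed the logarithms and the restriction on $\alpha$, and allowed more arms, still for $\beta\le1$. The rate \eqref{classical} is attainable for every $\beta$ when both rewards are observed, as long as its exponent is positive \citep{AudTsy07}. So for $\beta\le1$, partial information does not change the order of the regret.

The case $\beta>1$ is harder. Higher smoothness is exploited by fitting polynomials locally, and a good policy samples an arm only on a set that may be too thin for a stable fit. \citet{HuKalMao22} obtain \eqref{classical} up to logarithmic factors by assuming that the set on which an arm is optimal fills a fixed fraction of every small ball centered in it. They also show that the rate can deteriorate without this assumption. Geometric conditions of this kind persist in later work \citep{GurMomWag22,ZhaWan26}. They exclude, for example, a treatment that is better only for a small subpopulation. To our knowledge, the minimax regret without them was not known.

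The purpose of this paper is to find it. We assume only smoothness, the margin condition, and the strong density condition of \citet{AudTsy07}, which includes the covariate model of \citet{RigZee10}. Theorems~\ref{th:main} and~\ref{th:lower}, with Proposition~\ref{prop:easy}, give the minimax regret up to constants for all values of the parameters. For $\beta>1$ and $d\ge2$ there is a critical value $\alpha^*\in(1/\beta,1)$. If $\alpha<\alpha^*$, the regret is of order \eqref{classical}, so both the extra assumption and the logarithms of \citet{HuKalMao22} can be dropped. If $\alpha=\alpha^*$, it is larger by exactly a factor $\log n$. If $\alpha^*<\alpha\le d$, it is larger by a power of $n$, so partial information has a polynomial price. This occurs even for uniform covariates on the square. For $\beta=d=2$, the minimax regret is of order
$$
n^{(2-\alpha)/3}\quad(\alpha<5/7),\qquad n^{3/7}\log n\quad(\alpha=5/7),\qquad n^{3/7}\quad(5/7<\alpha\le1).
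$$

Our policy uses no bins. It randomizes between the arms at a point until a confidence interval for their difference excludes zero. Its analysis rests on an exchangeability argument: whatever the shape of the undecided set, a sample from it supports a stable polynomial fit at most of its points. This reduces the problem to covering the sets on which a smooth function is small. It also gives the exact rate for arbitrary covariate distributions, whose exponent is that of classification under the mild density assumption of \citet{AudTsy07}; for Lipschitz rewards, \citet{Zha25} obtain this exponent up to logarithms. Finally, a variant of the policy removes the logarithms of \citet{HuKalMao22} under their own assumption, whenever the rate \eqref{classical} is polynomial.

If the support of the covariates is required to be the whole cube, our bounds still match when $\beta\le2$, when $d=1$, when $\alpha\beta\le1$, and in further cases. They leave a gap in one range, which is described at the end of Section~\ref{sec:lower}.

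\section{Description of the problem}\label{sec:desc}

\subsection{Machine and game}

A {\it machine} is an iid sequence $(X_t,Y_t^{(1)},Y_t^{(2)})$, $t\ge1$. The covariate $X_t$ has law $P_X$ on $\cX=[0,1]^d$, the rewards lie in $[0,1]$, and $\E[Y_t^{(i)}|X_t]=f^{(i)}(X_t)$. We write $\Delta=f^{(1)}-f^{(2)}$ for the signed gap and $A$ for the support of $P_X$. At time $t$, a {\it policy} $\pi$ selects an arm $\pi_t$ using $X_t$, the past observations and possibly independent randomization. It then observes $Y_t^{(\pi_t)}$. The horizon $n\ge2$ is known, and the regret is
$$
R_n(\pi)=\E\sum_{t=1}^n\Big(\max_{i}f^{(i)}(X_t)-f^{(\pi_t)}(X_t)\Big).
$$
Throughout, $B(x,r)$ is the closed Euclidean ball and $\|D^ig(x)\|$ is the norm of the $i$th derivative as a multilinear form. Positive constants $c,C$ may change from line to line and depend only on $d$ and the parameters of the conditions below. We write $u\asymp v$ when $cv\le u\le Cv$.

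\subsection{Smoothness, margin and density conditions}

For $\beta>0$, let $\ell=\lceil\beta\rceil-1$. Let $\Sigma(\beta,L)$ be the set of $g\in C^\ell(\R^d)$ such that, for all $x,y$,
$$
\|D^ig(x)\|\le L\quad(1\le i\le\ell),\qquad \|D^\ell g(x)-D^\ell g(y)\|\le L\|x-y\|^{\beta-\ell}.
$$
At $y$, such a function is within $L\|y-x\|^\beta$ of its Taylor polynomial of degree $\ell$ at $x$.

\medskip\noindent{\sc Smoothness condition.} The gap $\Delta$ extends to a function in $\Sigma(\beta,L)$, still denoted by $\Delta$.

\medskip\noindent{\sc Margin condition.} For given $\alpha\ge0$ and $C_0>0$,
$$
P_X(0<|\Delta|\le\delta)\le C_0\delta^\alpha\qquad\forall\,\delta>0.
$$

\noindent{\sc Strong density condition.} The law $P_X$ has a density bounded by $\bar c$, and $P_X(B(x,r))\ge\underline c\,r^d$ for all $x\in A$ and $0<r\le1$.

\medskip
Let $\Mall$ be the class of machines that satisfy the first two conditions, and $\Msd$ the class of those that satisfy all three. Let $\Mcube$ consist of the machines in $\Msd$ with $A=\cX$. By Lebesgue's differentiation theorem, the last requirement amounts to a density bounded above and below on the cube, as in \citet{RigZee10}. Only the gap has to be smooth, although both mean rewards will be smooth in our lower bounds.

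When $\alpha$ is too large the conditions conflict and the problem becomes a static one, as noted in related forms by \citet{RigZee10} and \citet{PerRig13}.

\begin{prop}\label{prop:easy}
Let $\tau=\min(\beta,1)$. If $\alpha\tau>d$, some policy has regret at most $C\log n$ on $\Msd$. If $\alpha\tau>1$, the same is true on $\Mcube$.
\end{prop}
\pf In a two-armed problem without covariates and with gap $\delta>0$, the policy UCB1 has regret at most $8\delta^{-1}\log n+(1+\pi^2/3)\delta$ \citep[Theorem~1]{AueCesFis02}. Note also that $\Delta$ is $\tau$-H\"older with constant $L$.

Let $\alpha\tau>d$, $x\in A$ and $\delta=|\Delta(x)|>0$. On the ball of radius $r=\min\{1,(\delta/2L)^{1/\tau}\}$ around $x$ we have $0<|\Delta|\le2\delta$. Hence $\underline c\,r^d\le C_0(2\delta)^\alpha$, which forces $\delta\ge c$. Split $\cX$ into a bounded number of cubes on which $\Delta$ oscillates by less than this constant. On the part of $A$ in each cube, either $\Delta=0$, or $\Delta$ has one sign and $|\Delta|\ge c$. Run UCB1 separately in each cube.

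Now let $A=\cX$ and $\alpha\tau>1$. Put $O=\{x\in\cX:\Delta(x)>0\}$ and, if $O\ne\cX$, put $g_r=\min\{1,\dist(\cdot,\cX\setminus O)/r\}$. The gradient of $g_r$ is bounded by $1/r$ and vanishes almost everywhere outside $\{0<\Delta\le Lr^\tau\}$. So $\int_\cX\|\nabla g_r\|\le Cr^{\alpha\tau-1}\to0$ as $r\to0$. Since $g_r$ tends to the indicator of $O$, Poincar\'e's inequality shows that $O$ has volume $0$ or $1$. The same holds for $\{\Delta<0\}$. Thus either $\Delta=0$, or one arm is strictly better almost everywhere. In the second case the margin condition gives $\E|\Delta(X_1)|\ge c$, and a single copy of UCB1 suffices. \epr

\subsection{The rate}

Define
\begin{equation}\label{params}
k=\min\{\lfloor1/\alpha\rfloor,\ell\},\qquad \sigma=\min\{k+1,\beta\},\qquad s=\alpha\sigma,\qquad
\Gamma(a,b)=\frac{\beta+d-b}{(2+a)\beta+d-b},
\end{equation}
with $k=\ell$ if $\alpha=0$. The exponent $\Gamma(a,b)$ will arise when the points with gap about $\eps$ have mass $\eps^a$ and, at resolution $\eps^{1/\beta}$, form a set of codimension $b$. It is strictly decreasing in $a\ge0$ and in $b\le d$. Put
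$$
\gamma_1=\begin{cases}\Gamma(\alpha,s)&\text{if }s\le d,\\0&\text{if }s>d,\end{cases}\qquad
\gamma_2=\begin{cases}\Gamma(1/k,1)&\text{if }k\ge1,\\0&\text{if }k=0,\end{cases}\qquad
\gamma=\max(\gamma_1,\gamma_2).
$$
Then $\gamma=0$ exactly when $\alpha\min(\beta,1)>d$. Also, $\sigma=\beta$ exactly when $\alpha\ell\le1$, and $\Gamma(\alpha,\alpha\beta)$ is the exponent in \eqref{classical}. For $\beta>1$, the equation $\Gamma(\alpha,\alpha\beta)=\Gamma(1/\ell,1)$ has the single solution
$$
\alpha^*=\frac{\beta+d+\ell}{(2\ell+1)\beta+\ell(d-1)}\in\Big(\frac1\beta,\frac1\ell\Big).
$$
We will show that the minimax regret on $\Msd$ is of order
\begin{equation}\label{rate}
\psi_n=\begin{cases}
\log n&\text{if }\gamma=0,\\
n^\gamma\log n&\text{if }\beta>1,\ d\ge2\text{ and }\alpha=\alpha^*,\\
n^\gamma&\text{otherwise.}
\end{cases}
\end{equation}
The exponent need not be continuous in $\alpha$. For $d=1$ and $1/\beta<\alpha\le1$, it equals $k/(2k+1)$ with $k=\lfloor1/\alpha\rfloor$.

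\section{Policy and main result}\label{sec:main}

We first describe the estimator and the policy, and bound the regret in terms of covering numbers. We then estimate these numbers and deduce the main theorem. The last subsection treats regular decision regions.

\subsection{Weighted averages and confidence radii}\label{sub:weights}

Let $\cP$ be the space of polynomials on $\R^d$ of degree at most $\ell$, and let $J$ be its dimension. Given design points $x_1,\dots,x_m$, say that $w\in\R^m$ {\it reproduces at} $x$ if $\sum_tw_tp(x_t)=p(x)$ for all $p\in\cP$. For $\kappa>0$ define the radius
\begin{equation}\label{radius}
r(x)=\min\Big\{L\sum_t|w_t|\,\|x_t-x\|^\beta+\kappa\|w\|\ :\ w\text{ reproduces at }x\Big\}.
\end{equation}
The minimizer is unique because $\|w\|$ is strictly convex on $\{\sum_t w_t=1\}$. Given responses $Z_t$, let $\hat g(x)=\sum_tw_tZ_t$ with these weights. If no weights reproduce at $x$, set $r(x)=\infty$ and $\hat g(x)=0$. The idea of choosing weights against a worst-case bias is due to \citet{SacYlv78}.

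Suppose that the $Z_t\in[-1,1]$ are independent with means $g(x_t)$, where $g\in\Sigma(\beta,L)$. The first term in \eqref{radius} bounds the bias, so Hoeffding's inequality gives, for either sign,
\begin{equation}\label{conf}
\p\big(\pm(\hat g(x)-g(x))>r(x)\big)\le e^{-\kappa^2/2}.
\end{equation}

The next lemma replaces the usual lower bound on the eigenvalues of the design. It uses the exchangeability of leverage scores, a known device; see for instance \citet{Coh15}.

\begin{lem}\label{lem:lev}
Let $X_0,\dots,X_m$ be iid with any law on $\R^d$, and let $m\ge32J$. With probability at least $15/16$, some weights on $X_1,\dots,X_m$ reproduce at $X_0$ and satisfy $\|w\|^2\le32J/m$, hence also $\sum_t|w_t|\le\sqrt{32J}$.
\end{lem}
\pf Let $H$ be the orthogonal projector of $\R^{m+1}$ onto $\{(p(X_0),\dots,p(X_m)):p\in\cP\}$. Its trace is at most $J$, so $\E H_{00}\le J/(m+1)$ by symmetry. By Markov's inequality, $H_{00}\le16J/m\le1/2$ with probability at least $15/16$. Since $p(X_0)=\sum_{t=0}^mH_{0t}\,p(X_t)$, the weights $w_t=H_{0t}/(1-H_{00})$, $t\ge1$, reproduce at $X_0$. Since $\sum_{t=0}^mH_{0t}^2=H_{00}$, they satisfy $\|w\|^2=H_{00}/(1-H_{00})\le 32J/m$. \epr

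\subsection{The elimination policy}

Let $Q=\lfloor\log_2n\rfloor$. For $q=0,\dots,Q$, epoch $q$ consists of the times $t\le n$ with $2^q\le t<2^{q+1}$. Put
$$
n_q=2^q,\qquad \kappa_q^2=4\log(4n/n_q),\qquad \eta_q=e^{-\kappa_q^2/2}=\Big(\frac{n_q}{4n}\Big)^2 .
$$
The policy $\hat\pi$ maintains an {\it undecided set} $U_q$, starting from $U_0=\cX$. Every other point is permanently committed to one arm.
\begin{enumerate}
\item During epoch $q$, if $X_t\notin U_q$, pull the arm to which $X_t$ is committed. If $X_t\in U_q$, pull an arm uniformly at random. Record $Z_t=2Y_t^{(1)}-1$ or $Z_t=1-2Y_t^{(2)}$, according to the arm pulled.
\item At the end of epoch $q<Q$, compute the estimate $\hat\Delta_q$ and the radius $r_q$ of Section~\ref{sub:weights} from the pairs $(X_t,Z_t)$ recorded in that epoch, with $\kappa=\kappa_q$. Commit $x\in U_q$ to arm 1 if $\hat\Delta_q(x)>r_q(x)$, and to arm 2 if $\hat\Delta_q(x)<-r_q(x)$. The other points of $U_q$ form $U_{q+1}$.
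\end{enumerate}
The policy uses only $\beta$, $L$ and $n$, and the status of $X_t$ is found by solving at most $Q$ convex programs. Elimination in stages was used for this problem by \citet{PerRig13} and \citet{HuKalMao22}. Confidence levels that loosen near the horizon appear in \citet{AudBub10} and \citet{PerRig13}.

From now on, $\eps$ ranges over $1,1/2,1/4,\dots$ in this section, and
$$
h=\eps^{1/\beta},\qquad G_\eps=\{x\in A:\eps/2<|\Delta(x)|\le\eps\}.
$$
Let $\sR(G)$ be the expected regret of $\hat\pi$ at the times when $X_t\in G$, so that $R_n(\hat\pi)=\sum_\eps\sR(G_\eps)$.

\begin{prop}\label{prop:cover}
Assume only the smoothness condition. Let $G\subset G_\eps$ be a Borel set with $P_X(G)\le V$ that is covered by at most $N$ balls of radius $h$. Then, for every $\theta\in(0,1]$,
$$
\sR(G)\le C_\theta\,(N/\eps)^{1-\theta}(n\eps V)^\theta .
$$
\end{prop}
\pf Split $G$ into at most $CN$ Borel sets $S$ with $L(\diam\,S)^\beta\le\eps/(8\sqrt{32J})$. Fix one of them and put $p=P_X(S)$, $u_q=P_X(S\cap U_q)$ and $a_q=n_q\E u_q$.

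Given the past and the covariates of epoch $q$, the recorded $Z_t$ are independent with means $\Delta(X_t)$. By \eqref{conf}, a point of $U_q$ is committed to its inferior arm at the end of the epoch with conditional probability at most $\eta_q$. Adding the cost of randomization and the cost of such errors gives
\begin{equation}\label{RS}
\sR(S)\le\eps\sum_{q=0}^Q\Big(\frac{n_q}2+n\eta_q\Big)\E u_q\le\eps\sum_{q=0}^Qa_q .
\end{equation}
We claim that, with $m_q=2048J\kappa_q^2/\eps^2$,
\begin{equation}\label{rec}
a_{q+1}\le a_q/2+4m_q\qquad(q<Q).
\end{equation}
Condition on the history before epoch $q$. If $n_qu_q<2m_q$, then $u_{q+1}\le2m_q/n_q$. Otherwise, let $X_0$ be an independent draw from $P_X(\cdot\,|S\cap U_q)$. The conditional mean of $u_{q+1}$ is $u_q\p(X_0\in U_{q+1})$. Let $m$ be the number of covariates of the epoch that fall in $S\cap U_q$. By Chebyshev's inequality, $\p(m<m_q)\le4/(n_qu_q)\le1/16$. Given $m$, these covariates are iid with the law of $X_0$. When $m\ge m_q$, give them the weights of Lemma~\ref{lem:lev} and give weight zero to all other observations. Outside an event of probability $1/16$, this shows that
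$$
r_q(X_0)\le\sqrt{32J}\,\big(L(\diam\,S)^\beta+\kappa_q/\sqrt m\big)\le\eps/4 .
$$
In that case $|\Delta(X_0)|>2r_q(X_0)$, so by \eqref{conf} the point $X_0$ stays undecided with probability at most $\eta_q\le1/16$. Hence $\p(X_0\in U_{q+1})\le3/16$. In both cases the conditional mean of $u_{q+1}$ is at most $u_q/4+2m_q/n_q$, which proves \eqref{rec}.

Let $y=np\eps^2$, and note that $a_q\le n_qp$. If $y\le1$, then $\sum_qa_q\le2y/\eps^2$. If $y>1$, let $q_0$ be the least $q\ge0$ with $2^qp\eps^2\ge1$. The terms with $q\le q_0$ add up to at most $4/\eps^2$. For $q\ge q_0$ we have $n/2^q\le y$, so $\kappa_q^2\le4\log(4y)$ and $Q-q_0\le\log_2y$. Summing \eqref{rec} yields
$$
\sum_{q_0<q\le Q}a_q\le \frac4{\eps^2}+8\sum_{q_0\le q<Q}m_q\le\frac{C\log^2(4y)}{\eps^2}.
$$
In either case \eqref{RS} gives $\sR(S)\le C_\theta\,\eps^{-1}(np\eps^2)^\theta$. Sum over the sets $S$ using H\"older's inequality. \epr

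\begin{cor}\label{cor:sum}
Let $a\ge0$, $0\le b\le d$ and $M,W>0$. Suppose that Borel sets $G'_\eps\subset G_\eps$ have mass at most $W\eps^a$ and are covered by at most $Mh^{b-d}$ balls of radius $h$. Then, with $\Gamma=\Gamma(a,b)$,
$$
\sum_\eps\sR(G'_\eps)\le C_{a,b}\,M^{1-\Gamma}(nW)^{\Gamma}.
$$
\end{cor}
\pf Put $y_\eps=(nW/M)\,\eps^{2+a+(d-b)/\beta}$. The bound of Proposition~\ref{prop:cover} equals $C_\theta M^{1-\Gamma}(nW)^\Gamma y_\eps^{\theta-\Gamma}$. Take $\theta=1$ when $y_\eps\le1$ and $\theta=\Gamma/2$ otherwise, and sum the two geometric series. \epr

\subsection{Covering the margin}

We begin with a local statement: where some derivative of order at most $k$ is large, a function can be small only near a set of codimension one. Results of this type for zero sets go back to \citet{Yom84}.

\begin{lem}\label{lem:local}
Let $k\ge1$ and $k<\sigma\le k+1$. There are $\xi\in(0,1/4]$ and $C$, depending only on $d,k,\sigma$, with the following property. If $g\in C^k(\R^d)$ satisfies
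$$
\max_{1\le i\le k}\|D^ig(0)\|=1,\qquad\|D^kg(y)-D^kg(z)\|\le\|y-z\|^{\sigma-k}\quad\forall\,y,z,
$$
then for every $r>0$ the set $T=\{y\in B(0,\xi):|g(y)|\le r^k\}$ is covered by at most $C\max(1,r^{1-d})$ balls of radius $r$. Consequently $\vol(T)\le Cr$, and $g\neq0$ almost everywhere on $B(0,\xi)$.
\end{lem}
\pf By polarization, there are $1\le i\le k$ and a unit vector $e_0$ with $|D^ig(0)[e_0,\dots,e_0]|\ge2c_1$, for a constant $c_1>0$. On the unit ball, the hypotheses give $\|D^ig(y)-D^ig(0)\|\le C\|y\|^{\sigma-k}$. So for $\xi$ small enough,
\begin{equation}\label{nondeg}
|D^ig(y)[e,\dots,e]|\ge c_1\qquad\text{whenever }\|y\|\le4\xi,\ \|e-e_0\|\le\xi .
\end{equation}
Let $E=e_0+\frac{\xi}{kd}\{0,\dots,k\}^d$. For $e\in E$, define the compact set
$$
Z_e=\{z\in B(0,4\xi):g(z)\,Dg(z)[e]=0\}.
$$
By \eqref{nondeg} and Rolle's theorem, a line parallel to $e$ meets $Z_e$ in at most $2k$ points. By Fubini's theorem, $\vol(Z_e+[-u,u]e)\le Cu$ for all $u>0$.

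Let $u=Mr$, where $M$ is a large constant. We may assume that $u\le u_0$ for a small constant $u_0\le\xi$, since otherwise the lemma is trivial. We show that every $x\in T$ satisfies
\begin{equation}\label{tube}
B(x,r)\subset\bigcup_{e\in E}\big(Z_e+[-u,u]e\big).
\end{equation}
Let $p(y)=\sum_{j=1}^ku^jD^jg(x)[y,\dots,y]/j!$ and $H=\sup_{B(0,3)}|p|$. We use repeatedly that all norms on polynomials of degree at most $k$ are equivalent. First, $p$ is $CH$-Lipschitz on $B(0,3)$. Next, \eqref{nondeg} gives $H\ge cu^i\ge cu^k$, so that
$$
|g(x+uy)-p(y)|\le r^k+(3u)^\sigma\le C(M^{-k}+u_0^{\sigma-k})H\qquad(\|y\|\le3).
$$
The set $E$ is a translate of a fixed grid on which no nonzero polynomial of degree at most $k$ vanishes identically. Hence $|p(e)|\ge cH$ for some $e\in E$. Comparing the suprema of $t\mapsto|p(te)|$ on $[0,1]$ and $[-1,0]$, we find $-1\le t_-<0<t_+\le1$ with $|p(t_\pm e)|\ge c_2H$, while $p(0)=0$. None of these constants depends on $M$ or $u_0$. If $M$ is large and $u_0$ is small, it follows that
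$$
|g(x+uy)|<c_2H/2<|g(x+uy+ut_\pm e)|\qquad\text{for all }\|y\|\le1/M .
$$
Thus $t\mapsto g(x+uy+ute)^2$ has a local minimum in $(t_-,t_+)$. The corresponding point lies in $Z_e$, which proves \eqref{tube}.

The right side of \eqref{tube} has volume at most $Cr$. So a maximal $r$-separated subset of $T$ has at most $Cr^{1-d}$ points. \epr

We also need a weak form of Remez's inequality. For each $v>0$ there is $\lambda>0$ such that
\begin{equation}\label{remez}
\vol\Big\{y\in B(0,1):|p(y)|\le\lambda\sup_{B(0,1)}|p|\Big\}\le v\qquad\forall\,p\in\cP\setminus\{0\}.
\end{equation}
Otherwise, by compactness of the unit sphere of $\cP$, a nonzero polynomial would vanish on a set of positive volume.

Now let $k,\sigma,s$ be as in \eqref{params}. In the manner of \citet{FefPho78}, attach to each point the scale
$$
\varrho(x)=\max_{1\le i\le k}\big(\|D^i\Delta(x)\|/L\big)^{1/(\sigma-i)}\in[0,1],
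$$
with $\varrho=0$ if $k=0$. Then $G_\eps$ is the union of the sets
$$
G^0_\eps=\{x\in G_\eps:\varrho(x)\le h\},\qquad G_\eps^\rho=\{x\in G_\eps:\rho/2<\varrho(x)\le\rho\},
$$
where $\rho$ ranges over the powers of two in $(h,1]$.

\begin{lem}\label{lem:global}
Consider a machine in $\Msd$.
\begin{itemize}
\item[(i)] The set $G^0_\eps$ is covered by at most $Ch^{s-d}$ balls of radius $h$.
\item[(ii)] If $k\ge1$, the set $G^\rho_\eps$ has mass at most $C\rho^{s-\sigma/k}\eps^{1/k}$ and is covered by at most $C\rho^{s-1}h^{1-d}$ balls of radius $h$.
\item[(iii)] If $s>d$, then $G^0_\eps$ is empty unless $\eps\ge c$, and $G_\eps^\rho$ is empty unless $\rho\ge c$.
\end{itemize}
\end{lem}
\pf The derivative $D^k\Delta$ is $(\sigma-k)$-H\"older with constant $L$, and $\eps\le h^\sigma$. For $x\in G_\eps$ and $r\ge\max\{h,\varrho(x)\}$, Taylor's formula therefore gives
\begin{equation}\label{flat}
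\sup_{B(x,r)}|\Delta|\le\eps+L\sum_{i=1}^k\varrho(x)^{\sigma-i}r^i+Lr^\sigma\le Cr^\sigma .
\end{equation}

(i) The margin condition ignores the zeros of $\Delta$, so we first show that they do not fill a small ball around $x\in G_\eps^0$. Take $\lambda$ from \eqref{remez} with $v=\underline c/(2\bar c)$. Let $r=c_3h$, where $c_3\le1/2$ and $Lc_3^\beta\le\lambda/2$. Let $p$ be the Taylor polynomial of degree $\ell$ of $y\mapsto\Delta(x+ry)$ at $0$. At any zero of this function in the unit ball, $|p|\le Lr^\beta\le\lambda\eps/2\le\lambda|p(0)|$. So the zeros of $\Delta$ in $B(x,r)$ have mass at most $\underline c\,r^d/2$, and \eqref{flat} yields
$$
P_X\big(B(x,r)\cap\{0<|\Delta|\le Ch^\sigma\}\big)\ge\underline c\,r^d/2 .
$$
By the margin condition, a maximal $2r$-separated subset of $G^0_\eps$ has at most $Ch^{s-d}$ points. This proves (i).

(ii) Let $\{x_j\}$ be a maximal $(\xi\rho/2)$-separated subset of $G^\rho_\eps$, and put $\varrho_j=\varrho(x_j)$. The balls $B(x_j,\xi\varrho_j)$ cover $G_\eps^\rho$, and Lemma~\ref{lem:local} applies to
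$$
g_j(y)=\Delta(x_j+\varrho_jy)/(L\varrho_j^\sigma).
$$
The balls $B(x_j,\xi\rho/4)$ have disjoint interiors and mass at least $c\rho^d$. By that lemma and \eqref{flat}, $0<|\Delta|\le C\rho^\sigma$ almost everywhere on them. By the margin condition there are at most $C\rho^{s-d}$ points $x_j$.

At the points that correspond to $G_\eps$ we have $|g_j|\le C\eps/\rho^\sigma$. By Lemma~\ref{lem:local}, the set $G_\eps\cap B(x_j,\xi\varrho_j)$ has volume at most $C\rho^d(\eps/\rho^\sigma)^{1/k}$. Moreover $\eps/\rho^\sigma\le(h/\rho)^\sigma\le(h/\rho)^k$. The same lemma with $r=Ch/\rho$ covers this set by $C(\rho/h)^{d-1}$ balls of radius $Ch$, and hence by $C(\rho/h)^{d-1}$ balls of radius $h$. Summing over $j$ proves (ii).

(iii) If $s>d$, the bounds $Ch^{s-d}$ and $C\rho^{s-d}$ on the sizes of the two separated sets are less than one for small $h$ and $\rho$. \epr

\subsection{The regret bound}

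\begin{thm}\label{th:main}
Fix $\beta>0$, $L>0$, $\alpha\ge0$ and $d\ge1$. If $\alpha\min(\beta,1)\le d$, then the policy $\hat\pi$ satisfies
$$
\sup_{\Msd}R_n(\hat\pi)\le C\psi_n ,
$$
where $\psi_n$ is defined in \eqref{rate}. For every $\alpha\ge0$, the same policy satisfies
$$
\sup_{\Mall}R_n(\hat\pi)\le Cn^{\frac{\beta+d}{(2+\alpha)\beta+d}} .
$$
\end{thm}
\pf The second bound is Corollary~\ref{cor:sum} with $G'_\eps=G_\eps$ and $(a,b)=(\alpha,0)$. We turn to the first, where $\gamma>0$.

Consider the sets $G^0_\eps$. If $s\le d$, then Lemma~\ref{lem:global}(i), the margin condition and Corollary~\ref{cor:sum} with $(a,b)=(\alpha,s)$ bound their total regret by $Cn^{\gamma_1}$. If $s>d$, only those with $\eps\ge c$ are nonempty, and Proposition~\ref{prop:cover} with $\theta=\gamma$ bounds it by $Cn^\gamma$. This settles the case $k=0$.

Let $k\ge1$ and put $\sR_\rho=\sum_{\eps<\rho^\beta}\sR(G_\eps^\rho)$. Lemma~\ref{lem:global}(ii) and Corollary~\ref{cor:sum} with $(a,b)=(1/k,1)$ give
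\begin{equation}\label{nu}
\sR_\rho\le Cn^{\gamma_2}\rho^\nu,\qquad \nu=s-1-\gamma_2(\sigma/k-1).
\end{equation}
If $s>d$, only the scales $\rho\ge c$ occur and we are done. So assume $s\le d$. Proposition~\ref{prop:cover} with $\theta=1$ gives a second bound,
\begin{equation}\label{small}
\sR_\rho\le Cn\rho^{s-\sigma/k}\sum_{\eps<\rho^\beta}\eps^{1+1/k}\le Cn\rho^{s+\beta+(\beta-\sigma)/k}.
\end{equation}
Define
$$
\mu=2\beta+d+\frac{\beta-\sigma}k,\qquad \rho_*=n^{-1/\mu},\qquad\gamma_3=\frac{\beta+d-s}\mu .
$$
From the definition of $\gamma_2$ we get $\nu=\mu(\gamma_2-\gamma_3)$. So both bounds equal $Cn^{\gamma_3}$ at $\rho=\rho_*$. Use \eqref{small} for $\rho\le\rho_*$ and \eqref{nu} for $\rho>\rho_*$. This yields
$$
\sum_\rho\sR_\rho\le\begin{cases}Cn^{\max(\gamma_2,\gamma_3)}&\text{if }\gamma_2\ne\gamma_3,\\ Cn^{\gamma_2}\log n&\text{if }\gamma_2=\gamma_3.\end{cases}
$$
Since $\alpha\le1/k$, we have
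$$
\gamma_1=\frac{\beta+d-s}{2\beta+d+\alpha(\beta-\sigma)}\ge\gamma_3 .
$$
The sum is therefore at most $Cn^\gamma$ unless $\gamma_1=\gamma_2=\gamma_3$, in which case it is at most $Cn^\gamma\log n$. Now $\gamma_1=\gamma_3$ requires $\alpha=1/k$ or $\sigma=\beta$. If $\alpha=1/k$, then $s>1$ and $\gamma_1<\gamma_2$. If $\sigma=\beta$, then $k=\ell$, and $\gamma_1=\gamma_2$ means $\alpha=\alpha^*$. In that case $d\ge s=\alpha^*\beta>1$, so this is the second line of \eqref{rate}. \epr

For $\beta\le1$ the theorem recovers the two-armed bound of \citet{PerRig13}. It gives the rate \eqref{classical}, with no logarithm, whenever $\alpha\beta\le1$, and more generally for $\alpha<\alpha^*$ when $\beta>1$ and $d\ge2$. Knowledge of $n$ can be dispensed with by restarting the policy with doubled horizons. Knowledge of $\beta$ cannot be dispensed with in general \citep{GurMomWag22}.

\subsection{Regular decision regions}

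Let $A_i$ be the set of points of $A$ at which arm $i$ is optimal, ties included. In our notation, the extra assumption of \citet{HuKalMao22} reads
\begin{equation}\label{regular}
P_X(A_i\cap B(x,r))\ge\underline c\,r^d\qquad\forall\,x\in A_i,\ 0<r\le1,\ i=1,2.
\end{equation}
They observe that an arm which cannot be estimated at $x$ must then be inferior at $x$. Combining their observation with the radii \eqref{radius} removes the logarithms from their bound.

\begin{prop}\label{prop:regular}
Let $\alpha\beta<\beta+d$. Some policy has regret at most $Cn^{1-\beta(1+\alpha)/(2\beta+d)}$ on all machines in $\Msd$ that satisfy \eqref{regular} and have $f^{(1)},f^{(2)}\in\Sigma(\beta,L)$.
\end{prop}
\pf Keep the epochs and the sampling rule of $\hat\pi$. Put $h_q=(\kappa_q^2/n_q)^{1/(2\beta+d)}$, and let $h_*$ be a small constant and $M$ a large one. Let $q_0$ be the first $q$ with $h_q\le h_*$ or $q=Q$, so that $n_{q_0}\le C\log n$. Commitments are made only after the epochs $q_0\le q<Q$. From all pulls of arm $i$ in such an epoch, compute an estimate $\hat f_q^{(i)}$ and a radius $r_q^{(i)}$ with $\kappa=\kappa_q$. At $x\in U_q$, if some arm has $r_q^{(i)}(x)>Mh_q^\beta$, discard one such arm. Otherwise, discard the arm with the smaller estimate if the two estimates differ by more than $2Mh_q^\beta$. Discarding an arm commits $x$ to the other.

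Let $e_q$ be the supremum, over $i$ and $x\in A_i$, of the probability that arm $i$ is discarded at $x$ before epoch $q$. Fix $x\in A_i$ and $q_0\le q<Q$. By Markov's inequality, with probability at least $1-2e_q$, arm $i$ is still in use on at least half the mass of $A_i\cap B(x,h_q)$. Condition on such a history. Let $\Phi$ be the vector of monomials in $\cP$. For $t$ in epoch $q$, put $\Phi_t=\Phi((X_t-x)/h_q)$ if $X_t\in B(x,h_q)$ and arm $i$ is pulled, and $\Phi_t=0$ otherwise. Let $\Lambda=\sum_t\Phi_t\Phi_t^\top$.

By \eqref{remez}, \eqref{regular} and the upper bound on the density, all eigenvalues of $\E\Lambda$ are of order $n_qh_q^d=\kappa_q^2h_q^{-2\beta}$. Apply Bernstein's inequality to each entry. It shows that the same is true of $\Lambda$, except with probability $C\exp(-cn_qh_q^d)$, which is at most $C\eta_q$ if $h_*$ is small. The weights $w_t=\Phi(0)^\top\Lambda^{-1}\Phi_t$ then reproduce at $x$ and satisfy $\|w\|^2\le C/(n_qh_q^d)$. The number of nonzero $\Phi_t$ is an entry of $\Lambda$, so $\sum_t|w_t|\le C$. Hence $r_q^{(i)}(x)\le Mh_q^\beta$ for $M$ large. Together with \eqref{conf}, this gives $e_{q+1}\le3e_q+C\eta_q$. Since $e_{q_0}=0$ and $\eta_{q+1}=4\eta_q$, we obtain $e_q\le C\eta_q$.

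For $x\in A$, let $q(x)$ be the first $q\ge q_0$ with $|\Delta(x)|>4Mh_q^\beta$ or $q=Q$. If $q(x)<Q$, then by \eqref{conf} and the bound on $e_{q(x)+1}$, the point $x$ is correctly committed after epoch $q(x)$ except with probability $C\eta_{q(x)}$. So the probabilities of choosing the inferior arm at $x$, summed over all rounds, are at most $2n_{q(x)}+Cn\eta_{q(x)}\le Cn_{q(x)}$. If $q(x)=q+1>q_0$, then $|\Delta(x)|\le4Mh_q^\beta$. The margin condition now bounds the regret by
$$
Cn_{q_0}+C\sum_{q<Q}n_q\Big(\frac{\log(4n/n_q)}{n_q}\Big)^{\frac{\beta(1+\alpha)}{2\beta+d}}\le Cn^{1-\frac{\beta(1+\alpha)}{2\beta+d}},
$$
because the last exponent is positive. \epr

\section{Lower bound}\label{sec:lower}

We use Bernoulli rewards with $f^{(2)}=1/2$ and $f^{(1)}=1/2+\Delta_\omega$, where
$$
\Delta_\omega=\lambda\Big(-g+\sum_{j=1}^m\omega_j\varphi_j\Big),\qquad\omega\in\{-1,1\}^m .
$$
Here $g\ge0$ and $0\le\varphi_j\le\eps_j$ on $\cX$, the sets $\{\varphi_j>0\}$ are disjoint, and $\lambda\in(0,1]$ is such that $|\Delta_\omega|\le1/4$. The following lemma adapts the testing argument of \citet{RigZee10}, where $g=0$. The function $g$ makes the set on which arm 1 can be optimal much thinner than the support of $\varphi_j$. Observations in the rest of that support are informative, but each of them costs regret.

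\begin{lem}\label{lem:lower}
Let $v_j=P_X(\varphi_j-g\ge\eps_j/4)$. For every policy $\pi$,
$$
\max_\omega R_n(\pi)\ge c_\lambda\sum_{j=1}^m\frac{\log(1+nv_j\eps_j^2)}{\eps_j},
$$
where $c_\lambda>0$ depends only on $\lambda$.
\end{lem}
\pf Fix $j$ and the other coordinates of $\omega$. For $\omega_j=\pm1$, let $\p_\pm$ be the law of the history and $R_\pm$ the regret incurred on $\{\varphi_j>0\}$. The Kullback--Leibler divergence between Bernoulli laws with parameters $u,u'\in[1/4,3/4]$ is at most $\frac{16}3(u-u')^2$. Under $\p_-$, a pull of arm 1 at a point of $\{\varphi_j>0\}$ costs at least $\lambda\varphi_j$. By the chain rule,
$$
\mathrm{KL}(\p_-,\p_+)\le\frac{64}3\,\E_-\sum_{t:\,\pi_t=1}\lambda^2\varphi_j(X_t)^2\le22\lambda\eps_jR_- .
$$
On the set $\{\varphi_j-g\ge\eps_j/4\}$, the two machines have opposite optimal arms and gaps at least $\lambda\eps_j/4$. Given that $X_t$ falls in this set, the decision at time $t$ is a test between them. Since $X_t$ is independent of the past, the two error probabilities add up to at least $\frac12\exp\{-\mathrm{KL}(\p_-,\p_+)\}$ \citep[Lemma~2.6]{Tsy09}. Sum over $t$ and put $z=\lambda\eps_j(R_-+R_+)$. We obtain
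$$
\lambda^2nv_j\eps_j^2/8\le ze^{22z}\le e^{23z}-1 .
$$
Thus $R_-+R_+\ge(23\lambda\eps_j)^{-1}\log(1+\lambda^2nv_j\eps_j^2/8)$. Average over $\omega$, sum over $j$, and use the concavity of the logarithm. \epr

\begin{thm}\label{th:lower}
Fix $\beta>0$, $L>0$, $\alpha\ge0$ and $d\ge1$, and let $C_0$, $\bar c$ and $1/\underline c$ be large enough in terms of these parameters. For all large $n$ and every policy $\pi$,
$$
\sup_{\Msd}R_n(\pi)\ge c\,\psi_n,\qquad \sup_{\Mall}R_n(\pi)\ge c\,n^{\frac{\beta+d}{(2+\alpha)\beta+d}},\qquad\sup_{\Mcube}R_n(\pi)\ge c\log n .
$$
If $\alpha\min(\beta,1)\le1$, and either $\alpha\ell\le1$ or $\gamma=\gamma_2$, then the first bound holds already for uniform covariates on $\cX$.
\end{thm}
\pf Uniform covariates with $g=0$, $m=1$ and $\varphi_1=1$ give the bound $c\log n$. The other bounds come from four constructions, which share the following conventions.

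Write $x=(x_1,x')$, $h=\eps^{1/\beta}$ and $\phi(y)=(1-4\|y\|^2)_+^\beta$. A {\it bump of height $\eps$} is a function $\eps\phi((\cdot-z)/h)$ of $x$ or of $x'$. When $d=1$, a bump in $x'$ is the constant $\eps$. Consider a sum of terms $u_j^\beta\phi_j(\cdot/u_j)$, with $u_j\le1$ and $\phi_j\in\Sigma(\beta,C)$, in which a bounded number of terms have a nonzero value or derivative at each point. Such a sum belongs to $\Sigma(\beta,C')$. So does $x_1^\sigma$ on $\cX$, after a cutoff outside $\cX$, when $\sigma$ is an integer or equals $\beta$. In each construction, the smoothness condition and $|\Delta_\omega|\le1/4$ therefore hold for a small constant $\lambda$. Finally, suppose that all heights equal $\eps$ and that
\begin{equation}\label{ab}
m\asymp h^{b-d},\qquad v_j\ge c\,\eps^a/m .
\end{equation}
With $\eps\asymp n^{-1/(2+a+(d-b)/\beta)}$, Lemma~\ref{lem:lower} gives the lower bound $cm/\eps\asymp n^{\Gamma(a,b)}$.

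\medskip\noindent{\it 1. Isolated bumps.} These are the standard constructions \citep{AudTsy07,RigZee10}. Take $g=0$ and $m$ disjoint bumps in $x$, supported in $\cX$.

If $\alpha\beta\le1$, take uniform covariates and $m\asymp h^{\alpha\beta-d}$. Since $\vol\{0<\phi\le t\}\le C\min(1,t^{1/\beta})\le Ct^\alpha$, we have
$$
P_X(0<|\Delta_\omega|\le\delta)\le Cmh^d(\delta/\eps)^\alpha\le C\delta^\alpha .
$$
Also, \eqref{ab} holds with $(a,b)=(\alpha,\alpha\beta)$. This gives $cn^{\gamma_1}$.

For $\Mall$, take $m\asymp h^{-d}$. Put mass $\eps^\alpha/m$ at the center of each bump and the remaining mass at a corner of $\cX$. The margin condition holds, and so does \eqref{ab} with $(a,b)=(\alpha,0)$. This proves the second bound of the theorem.

\medskip\noindent{\it 2. A thin layer along a face.} Take uniform covariates and bumps in $x'$. Suppose that, for each $x'$, the function $g(\cdot,x')$ is convex on $[0,1]$ and vanishes at $0$. It is then nondecreasing and superadditive. If it stays within $\delta$ of a constant on an interval $[u,u']$, it follows that $g(u'-u,x')\le2\delta$. Integrating over $x'$, we get
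\begin{equation}\label{convex}
P_X(|\Delta_\omega|\le\lambda\delta)\le P_X(g\le2\delta)\qquad\forall\,\omega,\ \forall\,\delta>0 .
\end{equation}
For $k\ge1$, take $g=x_1^k$ and $m\asymp h^{1-d}$ disjoint bumps. Since $\alpha\le1/k$, the margin condition follows from \eqref{convex}. Moreover $v_j\ge ch^{d-1}\eps^{1/k}$, so \eqref{ab} holds with $(a,b)=(1/k,1)$. This gives $cn^{\gamma_2}$.

\medskip\noindent{\it 3. Layers at all scales.} Let $d\ge2$, $\beta>1$ and $1/\beta<\alpha<1/\ell$. Then $k=\ell$, $\sigma=\beta$ and $1<s<\beta/k\le2$. Keep uniform covariates and put $\rho_i=2^{-i/(s-1)}\le2^{-i}$. Let $\zeta$ be smooth, supported in $[-2,2]$, nonnegative on $[0,2]$ and equal to $t^k$ on $[0,1]$. Let $\chi\ge0$ be smooth, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. Define
$$
g(x)=x_1^\beta+c_4\sum_{i\ge1}\rho_i^\beta\,\zeta(x_1/\rho_i)\,\chi(2^ix_2).
$$
The series converges in $C^\ell$. It is of the form described above, because $2^i\rho_i\le1$ and at most four terms are active at any point. For $x_1\ge0$, the second derivative in $x_1$ of the $i$th term can be negative only when $\rho_i\le x_1\le2\rho_i$, and there it is at least $-Cx_1^{\beta-2}$. So $g(\cdot,x')$ is convex on $[0,1]$ if $c_4$ is small.

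The slab $\{2^{-i}\le x_2\le2^{1-i}\}$ has volume $\rho_i^{s-1}$, and on it $g\asymp x_1^\beta+\rho_i^{\beta-k}x_1^k$. Therefore
$$
P_X(g\le\delta)\le C\delta^{1/\beta}\sum_{\rho_i\le\delta^{1/\beta}}\rho_i^{s-1}+C\delta^{1/k}\sum_{\rho_i>\delta^{1/\beta}}\rho_i^{s-\beta/k}\le C\delta^\alpha ,
$$
and the margin condition follows from \eqref{convex}.

For each $i$ with $\rho_i\ge\rho_*=n^{-1/(2\beta+d)}$, define $\eps_i=h_i^\beta$ by
$$
n\eps_i^2\,h_i^{d-1}\big(\eps_i\rho_i^{k-\beta}\big)^{1/k}=1 .
$$
At $h_i=\rho_i$ the left side would be $n\rho_i^{2\beta+d}\ge1$, so $h_i\le\rho_i$. Place in the $i$th slab $m_i\asymp\rho_i^{s-1}h_i^{1-d}$ disjoint bumps in $x'$ of height $\eps_i$. On that slab, $g\le\eps_i/4$ whenever $x_1\le c(\eps_i\rho_i^{k-\beta})^{1/k}$. So each of these bumps has $nv_j\eps_i^2\ge c$, and Lemma~\ref{lem:lower} gives the lower bound
$$
c\sum_{\rho_i\ge\rho_*}\frac{m_i}{\eps_i}\asymp\sum_{\rho_i\ge\rho_*}\rho_i^{s-1}\big(n\rho_i^{1-\beta/k}\big)^{\gamma_2}=\sum_{\rho_i\ge\rho_*}n^{\gamma_2}\rho_i^\nu .
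$$
Here $\nu$ is as in \eqref{nu}, and it equals $(2\beta+d)(\gamma_2-\gamma_1)$ because $\sigma=\beta$. The last term of the sum is of order $n^{\gamma_1}$. If $\alpha=\alpha^*$, then $\nu=0$ and the sum is of order $n^\gamma\log n$.

\medskip\noindent{\it 4. Cones over a Cantor set.} Let $1<s\le d$. If $s=d$, let $F$ consist of the center of $[1/4,3/4]^{d-1}$. If $s<d$, put $\vartheta=2^{-(d-1)/(d-s)}<1/2$. Let $F$ be the Cantor set obtained from that cube by repeatedly keeping the $2^{d-1}$ corner cubes scaled by $\vartheta$, and take $h$ to be a power of $\vartheta$. In both cases, $F$ splits into $m\asymp h^{s-d}$ congruent pieces $F_j$ at mutual distances greater than $4c_5h$, for a constant $c_5>0$. For $t\le1$, the $t$-neighborhood of $F$ in $\R^{d-1}$ has volume of order $t^{s-1}$.

Take $g=x_1^\sigma$. Let $\varphi_j(x')$ be $\eps$ times an indicator mollified at scale $h$, equal to $\eps$ within distance $c_5h$ of $F_j$ and to $0$ beyond distance $2c_5h$. Put
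$$
r_-=\min(c_5,2^{-1/\sigma})\,\eps^{1/\sigma}\le c_5h,\qquad r_+=(2\eps)^{1/\sigma},
$$
and let $P_X$ be uniform on
$$
A=\big\{x:\ \dist(x',F)\le x_1\le1/4,\ \ x_1\notin(r_-,r_+)\big\}.
$$
For large $n$ we have $r_+\le1/8$, and so $\vol(A)\asymp1$.

We check the strong density condition. The set $A$ is a union of cones $\{\|x'-z\|\le x_1\le1/4\}$, $z\in F$, each cut into a lower and an upper convex piece. Each piece $K$ has $\vol(K)\ge c(\diam\,K)^d$. Shrinking $K$ towards $x\in K$ shows that $\vol(K\cap B(x,t))\ge c\min(t,\diam\,K)^d$. This suffices for the upper pieces, and for the lower pieces when $t\le2r_+$. If $x$ is in a lower piece and $t>2r_+$, then $B(x,t)$ contains the ball of radius $t/2$ around $(r_+,x')$, which is a point of an upper piece.

On $A\cap\{x_1\le r_-\}$, one $\varphi_j$ equals $\eps$ and $g\le\eps/2$. On the rest of $A$, $g\ge2\eps$. Hence $|\Delta_\omega|\ge\lambda x_1^\sigma/2$ on $A$. Since $P_X(x_1\le t)\le Ct^s$ and $s=\alpha\sigma$, the margin condition holds. Moreover $v_j\ge c\,r_-^s/m\asymp\eps^\alpha/m$, so \eqref{ab} holds with $(a,b)=(\alpha,s)$. This gives $cn^{\gamma_1}$.

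\medskip
It remains to collect the cases. If $k<\ell$, then $s=\alpha(k+1)>1$. So $s\le1$ implies $\alpha\beta\le1$, and constructions 1 and 4 give $cn^{\gamma_1}$ whenever $s\le d$. Construction 2 gives $cn^{\gamma_2}$ whenever $k\ge1$, and construction 3 gives the logarithm at $\alpha^*$. This proves the bound on $\Msd$.

For the last assertion, we check that construction 4 is not needed. This is clear if $\alpha\beta\le1$ or $\gamma=\gamma_2$. Otherwise the hypotheses give $\beta>1$, $1/\beta<\alpha\le1/\ell$ and $\gamma_1>\gamma_2$. The last inequality excludes $d=1$ and $\alpha=1/\ell$, so construction 3 applies. \epr

The minimax regret is thus known up to constants on $\Msd$ and on $\Mall$ for all $\alpha$, $\beta$ and $d$. On the smaller class $\Mcube$, it is of order $\log n$ when $\alpha\min(\beta,1)>1$. Otherwise it is of order $\psi_n$, except possibly when
$$
d\ge2,\qquad\beta>2,\qquad1/\ell<\alpha<1\qquad\text{and}\qquad\gamma_1>\gamma_2 .
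$$
This range contains no $\alpha$ whose inverse is an integer. Within it, our results place the minimax regret on $\Mcube$ between $cn^{\gamma_2}$ and $Cn^{\gamma_1}$. The matching construction uses a support smaller than the cube, and we leave the exact rate for full support open there.

\end{document}
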